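\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Def}{Definition}
\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}[Lem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tD}{\tilde D}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The integrable members of a family of\\ two-component peakon systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all real-analytic functions $H(u,u_x,v,v_x)$ for which the
two-component peakon system of Xia, Qiao and Zhou has local symmetries of
arbitrarily high order. Up to a reflection there are exactly five families, and
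we construct the symmetries for each of them. For this class of functions, the
result decides the question left open by the triangular form of Hay, Hone,
Novikov and Wang. The list contains the Xia--Qiao system, which had been
expected to be non-integrable.
\end{abstract}

\section{Introduction}

The Camassa--Holm equation
\[
m_t+um_x+2u_xm=0,\qquad m=u-u_{xx},
\]
is known for its peaked solitons \cite{CH}. Its evolution is nonlocal in $m$,
yet it commutes with infinitely many flows that are local in $m$. Higher
symmetries have been used to classify scalar equations of this kind
\cite{MN,Nov} and certain two-component systems \cite{HNW,HNS}. These
classifications start from a polynomial ansatz of low degree.

Xia, Qiao and Zhou \cite{XQZ} found a two-component system that has a Lax pair
and infinitely many conservation laws for every choice of a function $H$. After
their fields are replaced by $2u$ and $-2v$, it reads
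\begin{equation}\label{sys}
\begin{aligned}
m_t&=(mH)_x+mH+2mAB, & m&=u-u_{xx},\\
n_t&=(nH)_x-nH-2nAB, & n&=v-v_{xx}.
\end{aligned}
\end{equation}
Here and below
\[
A=u-u_x,\qquad B=v+v_x,\qquad C=u+u_x,\qquad E=v-v_x .
\]
Their four examples are $H=0$, the Song--Qu--Qiao system $H=-2AB$ \cite{SQQ},
the Xia--Qiao system $H=-AB-CE$ \cite{XQ}, and $H=-AB+CE$. Hierarchies of
nonlocal symmetries for complex forms of the last two were given in \cite{AM}.

Hay, Hone, Novikov and Wang \cite{HHNW} showed that $H$ can be eliminated from
the Lax pair. Their main theorem brings (\ref{sys}) to a triangular form,
consisting of a negative modified KdV flow and a second equation about which the
Lax pair says nothing. They identified $H=-2AB$ and a scalar reduction as
integrable cases, and expected the other examples of \cite{XQZ} to be
non-integrable. They did not prove non-integrability for any $H$, and we know of
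no later work that decides which $H$ are integrable.

We settle this for every real-analytic function of $u,u_x,v,v_x$, with no
assumption on degree or homogeneity. As in \cite{HHNW}, the criterion is the
existence of symmetries local in $m,n$. We regard (\ref{sys}) as a vector field
on smooth positive functions $m,n$ of a fixed period $\varpi$, where $1-D_x^2$
is invertible.

\begin{Def}
A local symmetry of (\ref{sys}) is a vector field $(m,n)_\tau=V$ that commutes
with it, where $V$ is a smooth function of $m,n$ and finitely many of their
$x$-derivatives. The system is integrable if it has local symmetries of
arbitrarily high order.
\end{Def}

The map $x\to-x$, $t\to-t$, $u\leftrightarrow v$ preserves the form of
(\ref{sys}) and replaces $H(A,B,C,E)$ by its \emph{mirror image} $H(B,A,E,C)$.

\begin{The}\label{main}
Let $H(A,B,C,E)$ be real-analytic on $\RR^4$. The system (\ref{sys}) is
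integrable if and only if $H$ or its mirror image is one of
\[
\begin{array}{rl}
\mathrm{(I)} & f(CE)-AB,\\[2pt]
\mathrm{(II)} & aAB+b,\\[2pt]
\mathrm{(III)} & -2AB+aA+bB-ab,\\[2pt]
\mathrm{(IV)} & -(A+C)B+aB^2+b,\\[2pt]
\mathrm{(V)} & -\tfrac12(A+C)B+b,
\end{array}
\]
where $f$ is an analytic function and $a,b$ are constants.
\end{The}

Thus a generic $H$ is non-integrable, as predicted in \cite{HHNW}, but all four
examples of \cite{XQZ} are integrable. We have not seen (III)--(V) singled out
before.

Section 2 recalls the reciprocal transformation, and Section 3 constructs the
symmetries. The converse occupies Sections 4--6. It uses formal recursion
operators \cite{MSS}, together with a descent on highest derivatives of the kind
that Zhiber and Shabat used for Klein--Gordon equations \cite{ZS}. We close with
a short discussion.

\section{Reciprocal transformation}

Following \cite{HHNW}, put $q=\sqrt{mn}$, $dX=q\,dx+qH\,dt$ and $T=t$. Write
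$D=D_X$ and
\[
p=q^{-1}=x_X,\qquad y=\tfrac12\log(n/m),\qquad \vp=y-x,\qquad \psi=y+x,
\]
\[
F=Ae^y,\qquad G=Be^{-y},\qquad R=H+2AB .
\]
For $k\ge1$ let $\vp_k,\psi_k,x_k$ denote $X$-derivatives. The system becomes
\begin{equation}\label{rec}
\vp_T=-2FG,\qquad x_T=-H,
\end{equation}
so that $y_T=-R$ and $\psi_T=-2(H+AB)$. Moreover
\begin{equation}\label{FG}
DF=\vp_1F+1,\qquad DG=-\vp_1G-1,\qquad D_T\vp_1=2(F-G).
\end{equation}
This is the triangular form of \cite{HHNW}, whose variable $\vartheta$ is
$\vp_1/2$. Over one period $\vp$ decreases by $\varpi$. Hence $F,G$ are the
unique periodic solutions of their equations, and depend on $\vp$ alone. The
functions $-Ce^y$ and $-Ee^{-y}$ satisfy the first two equations in (\ref{FG})
with $\psi$ in place of $\vp$, so $CE$ depends on $\psi$ alone.

A \emph{local function} is a smooth function of finitely many of
\begin{equation}\label{list}
y,\quad \vp_1,\quad x_1=p,\quad \vp_2,\quad x_2,\quad\ldots,
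\end{equation}
which are coordinates on the jets of $(m,n)$. Its \emph{order} is the largest
index that occurs, with $y$ of order zero. A variation $(\delta\vp,\delta x)$ at
fixed $X$ induces, at fixed $x$, the variation
\begin{equation}\label{Gamma}
\delta y=\delta\vp-\vp_1\,\delta x/p,\qquad \delta q/q=-D(\delta x/p).
\end{equation}
So a flow with local $\delta\vp,\delta x$ that commutes with (\ref{rec}) gives a
local symmetry of (\ref{sys}). By (\ref{Gamma}), a bound on the order of that
symmetry bounds the orders of $\delta x$ and $\delta\vp$.

\section{Hierarchies of local symmetries}

In this section a prime means $D$, and objects with a negative index are zero.
Put
\[
S=\vp_2-\tfrac12\vp_1^2,\qquad J=D^3+2SD+S'=(D-\vp_1)D(D+\vp_1).
\]
By (\ref{FG}), $S_T=-4G'$ and $JG=0$. The Gelfand--Dickey polynomials
$\beta_0=1$, $\beta_1=S,\ldots$ \cite{GD} are defined by
\[
2\beta\beta''-\beta'^2+(2S-\zeta)\beta^2=-\zeta,\qquad
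\beta=\sum_{k\ge0}\beta_k\zeta^{-k},
\]
which implies $J\beta_k=\beta_{k+1}'$. The $T$-derivative of the defining
equation determines the series $\beta_T$ uniquely. Substitution, using
$J\beta=\zeta\beta'$ and $JG=0$, shows that
$\beta_T=4\zeta^{-1}(G\beta'-G'\beta)$.

Let $\delta_k$ be the modified KdV flow
$\delta_k\vp=\chi_k=(D+\vp_1)\beta_k$, of order $2k+1$. Put
$\bar\beta_k=\beta_k-2\chi_{k-1}'$, so that $(D-\vp_1)\bar\beta_k=-\chi_k$.
Linearizing (\ref{FG}) gives
\[
\delta_kF=\bar\beta_k+F\chi_k,\qquad
G_k:=\delta_kG=-\beta_k-G\chi_k=\beta_kG'-\beta_k'G .
\]
The formula for $\beta_T$ now yields, in turn,
\begin{equation}\label{betaT}
(\beta_k)_T=-4G_{k-1},\qquad (\chi_k)_T=2F\beta_k-2G\bar\beta_k,\qquad
(\bar\beta_k)_T=-4\delta_{k-1}F .
\end{equation}
The middle expression is $\delta_k(-2FG)$, so $\delta_k$ commutes with the first
equation in (\ref{rec}). To prove sufficiency in Theorem \ref{main}, we extend
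these flows to the second equation.

\paragraph{Families (I) and (II).}
For (I) we have $\psi_T=-2f(CE)$, which does not involve $\vp$, and we take
$\delta_k\psi=0$. For (II) we have $(x-\frac12a\vp)_T=-b$, and we take
$\delta_kx=\frac12a\chi_k$.

\paragraph{Family (III).}
If $a=b=0$ this is in (II), so up to the mirror $b\neq0$. With $\ve=ab$, the
function $r=e^{-y}/b$ obeys $r_T=G-\ve r+\ve Fr^2$. Take
\[
\delta\vp=-\ve\chi_k-4\chi_{k-1},\qquad
\delta r=\beta_k+\ve\chi_kr+\ve\bar\beta_kr^2 .
\]
In $(\delta r)_T-\delta(r_T)$ the cubic terms cancel, and the coefficients of
$1,r,r^2$ vanish by the three identities (\ref{betaT}).

\paragraph{Family (IV).}
The function $w=e^{-\psi}=-D(Ce^{-x})$ satisfies
\[
w_T=\cK w+2bw+2aG^2e^{\vp},\qquad \cK=2GD^{-1}.
\]
The operators act on functions with Floquet multiplier $e^{-\varpi}$, where $D$
is invertible. Take $\delta_kw=\cM_kw$, where
\[
\cM_k=\beta_kD-\beta_k'-2\beta_{k-1}J-4\cM_{k-2}DJ .
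\]
Then $\delta_k\psi$ is local. Since $J(G^2e^\vp)=0$, we find
$\cM_k(G^2e^\vp)=\delta_k(G^2e^\vp)$. It remains to check that
$\Delta\cM_k=\delta_k\cK$, where $\Delta$ is the derivation
$\Delta\cM=\cM_T-[\cK,\cM]$. We use
\begin{align*}
D^{-1}\beta_{k-1}J&=\beta_{k-1}D^2-\beta_{k-1}'D+\beta_{k-1}''+2S\beta_{k-1}
-D^{-1}\beta_k',\\
J\circ GD^{-1}&=GD^2+3G'D+3G''+2SG .
\end{align*}
With (\ref{betaT}), these give $\Delta(DJ)=0$ and
\begin{align*}
\Delta(\beta_kD-\beta_k')&=-4(G_{k-1}D-G_{k-1}')+4GD^{-1}\beta_k'+2G_kD^{-1},\\
\Delta(\beta_{k-1}J)&=-2(G_{k-1}D-G_{k-1}')+2GD^{-1}\beta_k'-4G_{k-2}J .
\end{align*}
By induction $\Delta\cM_k=2G_kD^{-1}=\delta_k\cK$. For $k=1$, the equation for
$D^{-1}w$ is the linear member of the Hirota--Satsuma system \cite{HS}.

\paragraph{Family (V).}
Now $w=e^{-\psi+\vp/2}$ satisfies $w_T=\cK w+2bw$ with
$\cK=G(D-\frac12\vp_1)^{-1}$. Its multiplier is $e^{-3\varpi/2}$, and on such
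functions both factors of
\[
\cS=D^2+\tfrac12S=(D-\tfrac12\vp_1)(D+\tfrac12\vp_1)
\]
are invertible. Put $P[f]=fD-\frac12f'$. Then
\[
\cK\cS=P[G]-\tfrac12,\qquad [P[f],\cS]=-2f'\cS+\tfrac12(Jf),\qquad
[P[\beta_k],P[G]]=P[G_k].
\]
It follows that $[\cK,\cS]=-2G'$ and
\[
(\delta_k\cK)\cS=P[G_k]-\tfrac12\cK\beta_{k+1}',\qquad
[P[\beta_k],\cK]=\delta_k\cK+2\cK\beta_k' .
\]
Define $\Delta$ as before, with the new $\cK$. Then $\Delta\cS=0$ and
$\Delta P[\beta_k]=\delta_k\cK-4(\delta_{k-1}\cK)\cS$. Hence
$\cM_k=P[\beta_k]+4\cM_{k-1}\cS$ satisfies $\Delta\cM_k=\delta_k\cK$, and
$\delta_kw=\cM_kw$ is the required extension.

\section{Local solutions of transport equations}

In Sections 4--6 we assume that $H$ is not in (II) or (III). In particular, $R$
is not a constant multiple of $A$ or of $B$.

\subsection{Notation}

Let $z=(A,B,C,E)$. By changing $m,n$ away from a point, we can move $z$ through
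an open set while fixing the jet at that point. By analyticity, $z\in\RR^4$ and
the variables (\ref{list}) may therefore be treated as independent. We work on
open subsets of the jet space, shrinking them when necessary, and write $\cL$
for the local functions. These do not depend on $z$. The order of an expression
involving $z$ refers to (\ref{list}) only.

For a function $f(z)$ we have
\[
Df=pZf+e^{-y}f_++e^yf_-,\qquad
Z=-A\partial_A+B\partial_B+C\partial_C-E\partial_E,
\]
where $f_\pm=Y_\pm f$, $Y_+=\partial_A-\partial_C$ and
$Y_-=\partial_E-\partial_B$. We expand functions of $z$ in Taylor series at $0$.
The \emph{weight} of a monomial is its $Z$-eigenvalue, and $H_j$, $R_j$ denote
the parts of weight $j$. The operators $\partial_A,\partial_E$ raise the weight
by one, and $\partial_B,\partial_C$ lower it by one. The mirror reverses weights
and is compatible with all the constructions below. Put
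\begin{gather*}
h=ZH,\qquad \nabla_i=D_T+ih,\qquad \Phi=e^{-y}H_++e^yH_-=-\nabla_1p,\\
k_{11}=2(F+G),\qquad k_{21}=e^{-y}H_+-e^yH_-,\\
k_{22}=-2(e^{-y}H_C+e^yH_E),\qquad \theta=2(e^{-y}H_C-e^yH_E).
\end{gather*}
Note that $h_+=(Z-1)H_+-2H_C$ and $h_-=(Z+1)H_--2H_E$. Let $\rho\in\cL$ have
order at most $k\ge1$. From $D_T\vp_k=2D^{k-1}(F-G)$ and $D_Tx_k=-D^kH$ we obtain
\begin{equation}\label{top}
(\nabla_i\rho)_{\vp_k}=\nabla_i\rho_{\vp_k},\qquad
(\nabla_i\rho)_{x_k}=\nabla_{i-1}\rho_{x_k},
\end{equation}
and, for $k\ge2$,
\begin{equation}\label{next}
\begin{aligned}
(\nabla_i\rho)_{\vp_{k-1}}&=\nabla_i\rho_{\vp_{k-1}}
+k_{11}\rho_{\vp_k}+k_{21}\rho_{x_k},\\
(\nabla_i\rho)_{x_{k-1}}&=\nabla_{i-1}\rho_{x_{k-1}}+(k_{22}-k\,Dh)\rho_{x_k}.
\end{aligned}
\end{equation}

An \emph{integral} is a local function annihilated by $D_T$. Suppose that $\xi$
is the last variable in (\ref{list}) on which an integral $I$ depends. We may use
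$I$ as a coordinate in place of $\xi$ and then set it equal to a constant. The
$T$-derivatives of earlier variables do not involve $\xi$. So if $g$ involves
only earlier variables, this turns a solution of $\nabla_ir=g$ with last
variable $\xi$ into one without $\xi$. We call this \emph{freezing} $I$.

There are four cases. In each we fix a solution $\ell$ of $\nabla_1\ell=0$.
\begin{enumerate}
\item $h=0$. Here $\ell=1$.
\item $h=jR$ with $j\ne0$, so that $H=-2AB+H_j$. By the mirror we take $j>0$.
Here $\ell=e^{jy}$.
\item $h$ and $R$ are linearly independent, and $(H_+,H_-)\ne(0,0)$. Here we set
$\ell^0=1$ and $\ell^i=0$ for $i\ne0$.
\item $H_+=H_-=0$, that is, $H=H(u,v)$. Here $\ell=p$.
\end{enumerate}
Case 4 is postponed to Section \ref{sec4}. In Case 3, for a function $g(y)$,
\begin{equation}\label{expo}
hg-Rg_y=\sum_ke^{ky}f_k(z)\quad\Longrightarrow\quad f_k\in\RR\,(h-kR).
\end{equation}
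Indeed, a linear functional equal to $1$ on $h$ and $0$ on $R$ shows that $g$ is
a combination of the same exponentials.

\subsection{Solutions of order at most one}

\begin{Lem}\label{kernel}
In Cases 1--3, if $\rho\in\cL$ has order at most one and $\nabla_i\rho=0$, then
$\rho\in\RR\,\ell^i$.
\end{Lem}

\begin{proof}
First let $\rho_p=0$. For $i=0$ the equation is $2(F-G)\rho_{\vp_1}=R\rho_y$.
Since $Ae^y-Be^{-y}$ cannot lie in $\RR R$ for two values of $y$, $\rho$ is
constant. For $i\ne0$ and $\rho\ne0$, put $r=\log|\rho|$, so that
$2(F-G)r_{\vp_1}=Rr_y-ih$. Here $r_{\vp_1}$ is an integral, hence constant.
Differentiating in $y$ shows that it is zero. Thus $Rr_y=ih$, which gives the
claim.

Next let $\rho_p\ne0$ in Case 1 or 2. After division by $\ell^i$ we have $i=0$,
so for each $y$ in an interval $\Phi=c_1R+c_2(F-G)$ with numbers $c_1,c_2$. In
Case 1, the weights $\pm1$ give $H_A,H_E\in\RR B$ and $H_B,H_C\in\RR A$, so $H$
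is in (II). In Case 2, $\Phi=2(F-G)+e^{-y}R_++e^yR_-$. Weight $-1$ gives
$c_2=2$. The weights $j\pm1$ then make all derivatives of $R$ vanish, which is
impossible.

Finally let $\rho_p\neq0$ in Case 3. If $\rho$ were an integral, freezing it in
$\nabla_{-1}\rho_p=0$ would contradict the first paragraph. So integrals of
order at most one are constant, and after taking a power of $|\rho|$ we may
assume $i=1$. By (\ref{top}) we may then normalize $\rho=p+g(y)$, and
(\ref{expo}) gives constants $\sigma,\sigma'$ with
\[
H_+=\sigma(h+R),\qquad H_-=\sigma'(h-R).
\]
Suppose $\sigma=0\ne\sigma'$. Applying $Y_+$ to the second equation gives
$H_C=-B$, and applying $\partial_C$ then gives $1=-\sigma'B$, which is false. By
the mirror we conclude that $\sigma\sigma'\ne0$. The equations read $P_+R=2B$
and $P_-R=-2A$, where
\[
P_+=Y_+-\sigma(Z+1),\qquad P_-=Y_--\sigma'(Z-1).
\]
They have at most one solution, because
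$[P_+,[P_+,P_-]]=-\sigma(\sigma'P_+-\sigma P_-)-2\sigma^2\sigma'$. That solution
is (III) with $a=-1/\sigma'$ and $b=-1/\sigma$, which is excluded.
\end{proof}

Suppose $\rho$ has order at most one and $\nabla_i\rho$ has order zero. By
(\ref{top}), $\rho=a\ell^{i-1}p+b\ell^i\vp_1+g(y)$ with constants $a,b$. For
$i=0$ and $i=1$ respectively, this gives
\begin{align}
D_T\rho&=-a\ell^{-1}\Phi+2b(F-G)-Rg_y,\label{F0}\\
\nabla_1\rho&=-a\Phi+2b\ell(F-G)+hg-Rg_y.\label{F1}
\end{align}

\begin{Lem}\label{rule}
Let $r\in\cL$ have order at most one, with
$D_Tr=k\,Dh+e^{-y}f(z)+e^y\tilde f(z)$ and $k\in\RR$. Then $b=r_{\vp_1}$ is
constant, and the following hold.

(a) In Case 1, if $f,\tilde f$ have only odd weights, then $f=U_+$ and
$\tilde f=U_-$, where $U=-aH-2bAB$ and $a=r_p$ is constant.

(b) Consider Case 3, or Case 2 with the monomial $A$ absent from $f$. If
$k\ne0$, then $H=H_0+H_j$ with $j\ne0$. For some constants $\ve,\ve'$,
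\begin{equation}\label{W}
f-kj(H_0)_+=-2bB+\ve R,\qquad \tilde f-kj(H_0)_-=2bA+\ve'R ,
\end{equation}
where the terms in $H_0$ are omitted if $k=0$.
\end{Lem}

\begin{proof}
By (\ref{top}), $r_{\vp_1}$ is an integral. Part (a) is the odd-weight part of
(\ref{F0}). In Case 3 we have $\nabla_{-1}r_p=kZh$, so $r_p=g(y)$ with
$-Rg_y-hg=kZh$. Differentiating in $y$ shows that $g$ is constant. For $k\ne0$
this gives $Zh=jh$, and so $H=H_0+H_j$. Then $Dh=-jD_Tp-jDH_0$, which also holds
in Case 2. Now apply (\ref{F0}) to $r+kjp$. In Case 2 the term $Ae^{(1-j)y}$
forces $a=0$.
\end{proof}

\begin{Lem}\label{diag}
Let $r\in\cL$ have order at most one. In Cases 1--3:

(a) $D_Tr\ne k_{11}$.

(b) If $D_Tr=k\,Dh-k_{22}$ with $k>0$, then $H=H(A,B)$.

(c) In Cases 2 and 3, the equation in (b) implies
\begin{equation}\label{two}
H=cAB+c_0+H_j,\qquad j\ne0,
\end{equation}
with constants $c,c_0$. So does the equation $D_Tr=Dh$.
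\end{Lem}

\begin{proof}
We use Lemma \ref{rule}. If $D_Tr=k_{11}$, then in Case 1 we get $U_A=2B$ and
$U_B=-2A$, which are incompatible. In Cases 2 and 3 we get $(2+2b)B=\ve R$ and
$(2-2b)A=\ve'R$, so $R$ is a multiple of $A$ or $B$. This proves (a).

For (b) in Case 1 we get $U_A=U_B=0$, $U_C=-2H_C$ and $U_E=2H_E$. As $U$ has
weight zero, $H_C$ and $H_E$ vanish together. If neither vanishes, then $a=2$
and $a=-2$, which is absurd.

In Cases 2 and 3 take $j>0$. For either equation in (c), the parts of weight
$-1$ in (\ref{W}) are $(H_0)_C=0$ and $kj(H_0)_B=2bA$. This gives (\ref{two})
with $kjc=2b$. In (b), equations (\ref{W}) then reduce to $2H_C=\ve R$ and
$2H_E=\ve'R$. Their parts of weight $j$ give $\ve=\ve'=0$.
\end{proof}

Let $\cN$ be the real span of $\ell(k_{11}-k_{22})$, except in Case 2, where it
is the span of $\ell F$, $\ell G$, $\ell k_{22}$ and $\ell$. Thus $\cN=0$ in
Case 3. The condition
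\begin{equation}\label{S}
H_+=\sigma(h+R),\qquad \sigma\in\RR,
\end{equation}
will be central. Its mirror image is $H_-=\sigma(h-R)$.

\begin{Lem}\label{split}
(a) In Cases 2 and 3, suppose that
$a_+e^{-y}H_++a_-e^yH_-\in\nabla_1g(y)+\cN$, with constants $a_\pm$ not both
zero. Then (\ref{S}) holds up to the mirror. In Case 2 one has $\sigma=0$, $j=2$
and $H_C=-2B$.

(b) In Cases 1--3, suppose that $k_{21}\in\nabla_1r+\cN$, with $r$ of order at
most one. In Cases 2 and 3 the conclusion of (a) holds. In Case 1, either $H$ is
in (I), or $H_+=0$ up to the mirror.
\end{Lem}

\begin{proof}
(a) Case 3 follows from (\ref{expo}). In Case 2 the term $Ae^y$ gives $a_-=0$.
The coefficient of $e^{-y}$, taken modulo $\RR R$, then gives
$H_+=R_A-R_C-2B=\ve R$. For $j=1$ this makes $R$ a multiple of $B$. So $j\ge2$,
and the weights give $\ve=0$, $j=2$ and $R_C=-2B$.

(b) In Cases 2 and 3, (\ref{F1}) reduces this to (a) with $a_\pm=a\pm1$. In
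Case 1 we have $D_Tr=k_{21}+\mu(k_{11}-k_{22})$ for a constant $\mu$. With
$\hat H=H+2\mu AB$, Lemma \ref{rule} gives
\[
U_A=\hat H_A,\quad U_B=-\hat H_B,\quad U_C=(1-2\mu)H_C,\quad U_E=-(1-2\mu)H_E .
\]
Hence $U_{AB}=\hat H_{AB}=0$, so $U=-a\hat H$, and
\[
(a+1)\hat H_A=(a-1)\hat H_B=(a+1-2\mu)H_C=(a-1+2\mu)H_E=0 .
\]
If $\hat H_B\ne0$, then $a=1$ and $\hat H_A=0$. Weight zero forces $H_E\ne0$, so
$\mu=0$, $H_C=0$ and $H_+=0$. The case $\hat H_A\ne0$ is the mirror image.
Otherwise $\hat H=f(CE)$, and $f$ is not constant because (II) is excluded. Then
$\mu=\frac12$, which is (I).
\end{proof}

Suppose that the hypotheses of Lemmas \ref{diag}(b) and \ref{split}(b) both
hold. Case 1 would give (II), and Case 2 would give $H_C\neq0$. So we are in
Case 3, and up to the mirror $H=H(A,B)$ satisfies (\ref{two}) and (\ref{S}):
\[
cB+(H_j)_A=\sigma\big((j+1)H_j+R_0\big),\qquad R_0=(c+2)AB+c_0\ne0 .
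\]
If $\sigma\ne0$, the weights force $j=-1$ and $c=0$. The solutions are therefore
\begin{equation}\label{exc}
H=c_0+sB^j\quad(s\ne0,\ j\ge1),\qquad H=c_0+\sigma A(AB+c_0)\quad(\sigma\ne0).
\end{equation}
We call these functions and their mirror images \emph{exceptional}.

For (\ref{exc}), the operator $D-jp$ commutes with $\nabla_1$. The functions
$W_k=(D-jp)^{k-1}(p+\sigma e^{-y})$ can replace the $x_k$ as coordinates, and
\begin{equation}\label{Wk}
\nabla_1W_k=(D-jp)^{k-1}(e^yH_B).
\end{equation}
Since $H_B$ has weight $j-1$, the right side involves only
$A,B,y,\vp_1,\dots,\vp_{k-1}$. For $k\ge2$ its $\vp_{k-1}$-derivative is
$e^yH_B=\nabla_1W_1$. In these coordinates
\begin{equation}\label{Wcomm}
(\nabla_1\rho)_{W_k}=D_T\rho_{W_k}\qquad\text{for all }k\ge1\text{ and }\rho\in\cL .
\end{equation}

\subsection{Solutions of higher order}

\begin{Pro}\label{rigid}
In Cases 1--3, let $\rho\in\cL$.

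(a) If $\nabla_i\rho$ has order zero, then $\rho$ has order at most one.

(b) The same holds if $D_T\rho-k\,Dh$ has order zero for a constant $k$.

(c) If $H$ is not exceptional, then $\ord\rho\le\ord(\nabla_i\rho)+1$.
\end{Pro}

\begin{proof}
We first note that (a), for functions involving only the variables up to a given
one, implies (b) for those functions. In Case 1, $h=0$. In Case 2,
$Dh=-jD_T(\vp_1+p)$. In Case 3, a last variable $x_d$ with $d\ge2$ would give
$\nabla_{-1}\rho_{x_d}=0$, contrary to Lemma \ref{kernel}. A last variable
$\vp_d$ with $d\ge2$ would give $D_T(\rho_{\vp_{d-1}}/\rho_{\vp_d})=-k_{11}$,
contrary to Lemma \ref{diag}(a).

Suppose (a) fails. Among all $i$ and all open sets, choose a counterexample whose
last variable $\xi$ is as early as possible. So $\xi$ is $\vp_k$ or $x_k$ with
$k\ge2$, and $\nabla_{i'}\rho_\xi=0$ with $i'=i$ or $i-1$ respectively. If
$\rho_\xi$ involves $\xi$ and $i'\ne0$, replace $\rho$ by $\log|\rho_\xi|$ when
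$\xi=\vp_k$, and by $|\rho_\xi|^{1/i'}$ when $\xi=x_k$. This is a counterexample
with $i'=0$. Hence we may assume that either some integral has last variable
$\xi$, or $\rho_\xi\in\RR\,\ell^{i'}$. The quotients below are free of $\xi$ in
the second situation, and can be made so by freezing in the first.

If $\xi=\vp_k$, then $D_T(\rho_{\vp_{k-1}}/\rho_\xi)=-k_{11}$. By minimality this
contradicts Lemma \ref{diag}(a). If $\xi=x_k$, let $r_1,r_2,r_3$ be the quotients
of $\rho_{x_{k-1}},\rho_{\vp_{k-1}},\rho_{\vp_k}$ by $\rho_\xi$. By (\ref{top})
and (\ref{next}),
\begin{equation}\label{quot}
D_Tr_1=k\,Dh-k_{22},\qquad \nabla_1r_2=-k_{21}-r_3k_{11},\qquad \nabla_1r_3=0 .
\end{equation}
By minimality $r_3\in\RR\,\ell$, and $r_1,r_2$ have order at most one. Lemma
\ref{diag}(b) gives $k_{22}=0$, so Lemma \ref{split}(b) applies. Thus we are in
Case 3 and $H$ is exceptional, say of the form (\ref{exc}).

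No integral $I$ has last variable $x_k$, since freezing it in
$\nabla_{-1}I_{x_k}=0$ would contradict minimality and Lemma \ref{kernel}. So we
may take $i=1$ and $\rho_\xi=1$. By (\ref{Wcomm}),
$\rho=\sum_{d\le k}c_dW_d+g(y,\vp_1,\dots,\vp_k)$ with constants $c_d$ and
$c_k=1$. By (\ref{Wk}), $\nabla_1g_{\vp_k}=0$, so $g_{\vp_k}=0$, and then
$\nabla_1(W_1+g_{\vp_{k-1}})=0$. This is a nonzero solution with an earlier last
variable, a contradiction. So (a) and (b) hold.

For (c), suppose $k=\ord\rho\ge\ord(\nabla_i\rho)+2$. The same quotients satisfy
the same equations, and have order at most one by (a) and (b). Either Lemma
\ref{diag}(a) is violated, or (\ref{quot}) shows that $H$ is exceptional.
\end{proof}

Lemmas \ref{kernel}--\ref{split} and formulas (\ref{F0}), (\ref{F1}) therefore
hold without the restriction on order. Since $F-G\in D_T\cL$, Lemma
\ref{diag}(a) also gives $G\notin D_T\cL$.

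\subsection{The case $H=H(u,v)$}\label{sec4}

\begin{Lem}\label{uv}
In Case 4, the local solutions of $\nabla_i\rho=0$ are the constant multiples of
$p^i$. None of $k_{11}-k_{22}$, $Dk_{22}$ and $\theta+\mu(k_{11}-k_{22})$, with
$\mu\in\RR$, lies in $D_T\cL$.
\end{Lem}

\begin{proof}
In this proof we replace the $x_k$ by $\pi_k=D^k\log p$ for $k\ge0$, and give
$\pi_k$ order $k$. Then $D_T\pi_0=-h$ and $D_T\pi_1=-(pZh+k_{22})$. For $D_T$,
the rules (\ref{top}) and (\ref{next}) hold with $x_k,h,k_{22},k_{21}$ replaced
by $\pi_k,0,-pZh,-\theta$. Since $H$ is not constant, $Zh$, $k_{22}$ and
$\theta$ are nonzero. For $\rho$ of order at most one,
\[
D_T\rho=-R\rho_y-h\rho_{\pi_0}+2(F-G)\rho_{\vp_1}-(pZh+k_{22})\rho_{\pi_1}.
\]
Take the part that is odd in $(u_x,v_x)$, and read $u_x,v_x$ as $du,dv$. The
functions $Zh,k_{22},\theta$ are even. The functions $h,F,G$ give the closed forms
$dH$, $-e^ydu$, $e^{-y}dv$. The function $R$ gives $2(u\,dv-v\,du)$, which is
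not closed.

If $D_T\rho=0$, it follows that $\rho_y=0$. Also $\rho_{\pi_0}=\rho_{\vp_1}=0$,
since $dH$ is a multiple of $e^ydu+e^{-y}dv$ for at most one $y$. So $\rho$ is
constant. Next suppose that
\begin{equation}\label{uveq}
D_T\rho=c_1pZh+c_2k_{11}+e^{-y}f(u,v)+e^y\tilde f(u,v),
\end{equation}
with $\rho$ of order at most one. Then $\rho=a\pi_1+b\vp_1+g(y,\pi_0)$. The odd
part gives $g_y=0$, and then $g_{\pi_0}=b=c_2=0$. The even part gives $a=-c_1$.
Hence
\begin{equation}\label{uvres}
c_2=0,\qquad e^{-y}f+e^y\tilde f=c_1k_{22}.
\end{equation}
In particular $D_T\rho$ is neither $k_{11}$ nor $pZh$.

Now repeat the descent of Proposition \ref{rigid} with $i=0$. A last variable
$\vp_k$ gives $D_T(\rho_{\vp_{k-1}}/\rho_{\vp_k})=-k_{11}$, and a last variable
$\pi_k$ gives $D_T(\rho_{\pi_{k-1}}/\rho_{\pi_k})=pZh$. Both are impossible, so
$\ord\rho\le\ord(D_T\rho)+1$ for all $\rho\in\cL$. Thus integrals are constant,
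and (\ref{uveq}) always implies (\ref{uvres}). This proves every claim except
that about $Dk_{22}$.

If $D_T\nu=Dk_{22}$, then $\nu$ has order at most two, and $a=\nu_{\pi_2}$ and
$b=\nu_{\vp_2}$ are constants. From $D_T\nu_{\pi_1}=apZh$ we get $a=0$. Then
$D_T\nu_{\vp_1}=\theta-bk_{11}$, contrary to (\ref{uvres}).
\end{proof}

\section{Necessary conditions for integrability}

The functions $Ae^x$, $Be^{-x}$, $Ce^{-x}$, $Ee^x$ have $X$-derivatives
$e^{-\vp}$, $-e^{\vp}$, $-e^{-\psi}$, $e^{\psi}$. So the linearization of
(\ref{rec}) in $(\delta\vp,\delta x)$ is the matrix $K$ with $K_{12}=0$ and
\begin{align*}
K_{11}&=2G(D-\vp_1)^{-1}+2F(D+\vp_1)^{-1}
=k_{11}D^{-1}-2\vp_1(F-G)D^{-2}+\cdots,\\
K_{21}&=H_Ae^{-y}(D-\vp_1)^{-1}+H_Be^y(D+\vp_1)^{-1}-Q\\
&=k_{21}D^{-1}+(\vp_1\Phi-p\theta)D^{-2}+\cdots,\\
K_{22}&=-h-2Q=-h+k_{22}D^{-1}+\cdots,
\end{align*}
where $Q=H_Ce^{-y}(D-\psi_1)^{-1}+H_Ee^y(D+\psi_1)^{-1}$. For a formal
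pseudodifferential series $M$ with local coefficients, let $\deg M$ be its degree
in $D$. Put
\[
\sd M=M_T-K_{22}M+MK_{11},\qquad \cJ=\nabla_1\cL+\cN .
\]

\begin{Lem}\label{op}
We have $\deg M\le\deg\sd M+2$, and the leading coefficient of $\sd M$ lies in
$\cJ$.
\end{Lem}

\begin{proof}
If $M=M_0D^d+M_1D^{d-1}+\cdots$ with $M_0\neq0$, then
\[
\sd M=(\nabla_1M_0)D^d+\big(\nabla_1M_1+M_0(k_{11}-k_{22})\big)D^{d-1}+\cdots .
\]
The claim follows unless both displayed coefficients vanish. In that event we may
take $M_0=\ell\ne0$, and $k_{11}-k_{22}\in D_T\cL$. Lemma \ref{uv} excludes
Case 4. In Case 1, Lemma \ref{rule} would give $U_A=2B$ and $U_B=-2A$. In Case 2,
(\ref{W}) gives $b=1$, $H_E=0$ and $4B+2H_C=\ve R$, whence $j=2$ and $H_C=-2B$.

For such $H$ write $M=\ell(D^d+r_1D^{d-1}+r_2D^{d-2}+\cdots)$. Conjugation by
$\ell$ replaces $K_{22}$ by $4G(D+\vp_1)^{-1}$, so $r_1+\vp_1$ is constant. The
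coefficient of $D^{d-2}$ in $\ell^{-1}\sd M$ is
\[
D_Tr_2+2\big(r_1+(d-1)\vp_1\big)(F-G)+4\vp_1G .
\]
Since $4\vp_1G=S_T-4$, it lies in $-4+D_T\cL$. It is nonzero, because the right
side of (\ref{F0}) vanishes at $z=0$. So $\sd M$ has degree $d-2$, with leading
coefficient in $\cJ$.
\end{proof}

Call $\omega$ an \emph{obstruction} if $K_{21}-\sd M=\omega D^{-d}+\cdots$ for
some $d\in\{1,2,3\}$ and some $M$ with local coefficients and $\deg M\le-1$.

\begin{Pro}\label{alt}
If (\ref{sys}) is integrable, then one of the following holds.

(i) Every obstruction lies in $\cJ$.

(ii) $Dk_{22}\in D_T\cL$, and there is $l\in\cL$ with $D_Tl=Dh$ such that
$(D+l)\omega\in\cJ$ for every obstruction $\omega$.
\end{Pro}

\begin{proof}
Let $V$ be a local symmetry of large order and $\mathbf K$ the right side of
(\ref{sys}), with linearizations $V_*$ and $\mathbf K_*$. Linearizing their
commutation relation gives $[D_t-\mathbf K_*,V_*]=(\mathbf K_*)_\tau$, whose right
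side has degree at most one. Let $\Gamma$ be the operator
$(\delta\vp,\delta x)\mapsto(\delta m,\delta n)$ defined by (\ref{Gamma}). It
satisfies $(D_t-\mathbf K_*)\Gamma=\Gamma(D_T-K)$. These are identities between
pseudodifferential operators on the circle, so they hold for the formal symbols.

The operator $\Gamma$ has degree one, and its formal inverse has degree zero and
local coefficients. Hence $L=\Gamma^{-1}V_*\Gamma$ has local coefficients and
large degree, and
\[
L_T-[K,L]=O(D^2).
\]
If $L_{12}\ne0$ has degree $d$, then $\sd(L_{12}^{-1})=O(D^{2-2d})$, so $d\le4$
by Lemma \ref{op}. The other entries therefore satisfy
\[
(L_{ii})_T-[K_{ii},L_{ii}]=O(D^3),\qquad
\sd L_{21}=K_{21}L_{11}-L_{22}K_{21}+O(D^2).
\]
Let $N$ be the larger of the degrees of $L_{11}$ and $L_{22}$. Lemma \ref{op}
gives $\deg L_{21}\le\max(N+1,4)$, so we may assume $N\ge7$. Write
$L_{ii}=\lambda_iD^N+\mu_iD^{N-1}+\cdots$. Then $\lambda_1,\lambda_2,\mu_1$ are
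integrals, hence constants. If $\lambda_2\ne0$, the root
$\Lambda=(L_{22}/\lambda_2)^{1/N}=D+l_0+l_1D^{-1}+\cdots$ satisfies
$\Lambda_T-[K_{22},\Lambda]=O(D^{4-N})$. This gives
\begin{equation}\label{can}
D_Tl_0=Dh,\qquad D_Tl_1=-Dk_{22}.
\end{equation}

Let $\Omega=K_{21}-\sd M=\omega D^{-d}+\cdots$. Then
\[
\sd(L_{21}-ML_{11}+L_{22}M)=\Omega L_{11}-L_{22}\Omega+O(D^2).
\]
The right side begins with $(\lambda_1-\lambda_2)\omega D^{N-d}$. If
$\lambda_1\ne\lambda_2$, Lemma \ref{op} gives (i). Otherwise normalize
$\lambda_1=\lambda_2=1$. The right side then begins with the term in $D^{N-d-1}$,
whose coefficient is $-N(D+l_0-\mu_1/N)\omega$. This gives (ii).
\end{proof}

Three obstructions will suffice. The first is $\omega_1=k_{21}$. When (\ref{S})
holds, we have $k_{21}=\nabla_1(p+2\sigma e^{-y})$, and
$M=p(D+\vp_1)^{-1}+2\sigma e^{-y}D^{-1}$ gives
\begin{equation}\label{om2}
\begin{aligned}
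\omega_2&=\vp_1\Phi-p\theta+\nabla_1(p\vp_1)-(p+2\sigma e^{-y})(k_{11}-k_{22})\\
&=-4pe^{-y}(B+H_C)-2\sigma e^{-y}(k_{11}-k_{22}).
\end{aligned}
\end{equation}
If moreover $\sigma=0$ and $H_C=-B$, then $\omega_2=0$, and the same $M$ gives an
obstruction $\omega_3$ of order two. The variable $x_2$ enters it only through
$K_{21}$ and $K_{22}M$, and
\begin{equation}\label{om3}
(\omega_3)_{x_2}=\theta-k_{22}=-4G .
\end{equation}

\section{Classification}

We now prove necessity in Theorem \ref{main}, so assume that (\ref{sys}) is
integrable.

In Case 4 we have $k_{21}=\Phi=0$, so $-p\theta$ is an obstruction. Lemma
\ref{uv} rules out both alternatives of Proposition \ref{alt}.

For the functions (\ref{exc}), $\omega_2+4pG$ has order zero. Apply
$\partial_{W_1}$ to $\omega_2\in\nabla_1\cL$ in alternative (i), and
$\partial_{W_2}$ to $(D+l)\omega_2\in\nabla_1\cL$ in alternative (ii), where $l$
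has order at most one. By (\ref{Wcomm}), both give $G\in D_T\cL$, which is false.

So we are in Cases 1--3 and $H$ is not exceptional. From now on we use
Proposition \ref{rigid}, (\ref{top}) and (\ref{next}) freely.

\subsection{Alternative (i)}

By Lemma \ref{split}(b), either $H$ is in (I), or we may assume (\ref{S}). In the
latter case $\omega_2\in\nabla_1r+\cN$, where $r$ has order at most two,
$\kappa=r_{x_2}$ is constant and $r_{\vp_2}\in\RR\,\ell$. The $\vp_1$-derivative
is
\[
\nabla_1\big(r_{\vp_1}+\kappa(p+2\sigma e^{-y})\big)=-k_{11}r_{\vp_2}.
\]
So $r_{\vp_2}=0$ by Lemma \ref{diag}(a), and $r_{p\vp_1}=-\kappa$. The
$p$-derivative is
\begin{equation}\label{rp}
D_Tr_p=\kappa(2Dh-k_{22})-4e^{-y}(B+H_C).
\end{equation}
We apply Lemma \ref{rule} to this equation, with $b=-\kappa$. In Case 1, $H_+=0$
means $H_A=H_C=0$, and we get $U_A=-4B$ and $U_B=0$, which is impossible. Cases 2
and 3 remain.

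\paragraph{The subcase $\kappa\neq0$.}
Here $H=H_0+H_j$ and, for a constant $\ve$,
\begin{equation}\label{star}
j(H_0)_--H_E=A+\ve R .
\end{equation}
In Case 2 we have $j=2$, and the monomial $A$ has coefficient $4$ on the left and
$1$ on the right. So we are in Case 3, and $R_0\ne0$.

Suppose $\sigma\ne0$. The part of weight zero in (\ref{S}) forces $j=\pm1$. If
$j=1$, then (\ref{S}) gives $(H_0)_C=0$ and $(H_0)_A=2\sigma H_1$. Hence
$\sigma R_0=-(H_1)_C=0$, a contradiction. If $j=-1$, then (\ref{S}) gives
$(H_0)_A=(H_0)_C=0$. The weights $1,-1,0$ in (\ref{star}) show in turn that $H_0$
is constant, that $\ve H_{-1}=-A$, and that $R_0=0$. This is again a
contradiction.

So $\sigma=0$, and $H$ is a function of $A+C$, $B$, $E$. It has only two weights,
so $H=(A+C)f(B,E)+g(B,E)$. If $f=0$, the $A$-derivative of (\ref{star}) is
$0=1+2\ve B$. Hence $f\neq0$, and either $f$ has weight $1$ and $j=2$, or $f$ has
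weight $-1$ and $j=-2$. In both cases $R$ has even weights, so $\ve=0$.

For $j=-2$, the coefficients of $A$ and $C$ in (\ref{star}) give $f_E=-1$ and
$f_B=-\frac32$, although $f_B$ has weight $-2$. For $j=2$ they give $f_E=0$ and
$f_B=-\frac12$. The remaining terms give $g_E=2(g_0)_-$, where $g=g_0+g_2$ is
split by weight. Weight $-1$ shows that $g_0$ is constant, and then $g_E=0$. Thus
\begin{equation}\label{pre5}
H=-\tfrac12(A+C)B+aB^2+c_0 .
\end{equation}

\paragraph{The subcase $\kappa=0$.}
Now (\ref{W}) gives $H_C=-B+\ve R$. This fails in Case 2, where $H_C=-2B$ and
$j=2$. So we are in Case 3.

If $\ve\ne0$, then $R=B/\ve+e^{\ve C}U(A,B,E)$. Substitute this into (\ref{S}),
which reads $R_+-2B=\sigma(Z+1)R$. The terms without an exponential give
$\sigma=-\ve$, and the terms in $Ce^{\ve C}$ give $U=0$. Then $R$ is a multiple
of $B$, which is excluded. Hence $H_C=-B$. The $C$-derivative of (\ref{S}) is now
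$0=-3\sigma B$, so $\sigma=0$ and $H=-(A+C)B+g(B,E)$.

Write $\omega_3=\nabla_1r$, with $r$ of order at most three and
$\kappa'=r_{x_3}$ constant. By (\ref{om3}),
\[
D_Tr_{x_2}=\kappa'(3Dh-k_{22})-4G .
\]
Since $G\notin D_T\cL$, we have $\kappa'\ne0$. Lemma \ref{rule} gives
$g=g_0+g_2$, and the odd-weight terms free of $A$ in the second equation of
(\ref{W}) give $g_E=3(g_0)_-$. As before $g=aB^2+c_0$, so $H$ is in (IV).

\subsection{Alternative (ii) in Case 1}

First suppose $H=f(AB)$. Then $l$ is constant, $k_{22}=0$ and $k_{21}=f'(F+G)$.
Write $(D+l)k_{21}\in D_Tr+\cN$, with constants $a=r_{x_2}$ and $b=r_{\vp_2}$.
The $p$-derivative shows that $r_p$ is constant. The $\vp_1$-derivative is
\[
D_Tr_{\vp_1}=f'(F-G)-(af'+2b)(F+G).
\]
By (\ref{F0}), the right side is a constant multiple of $F-G$. So $(1-a)f'$ and
$(1+a)f'$ are both constant. Then $H$ is in (II), which is excluded.

Hence, up to the mirror, $H_C\ne0$. Write $Dk_{22}=D_T\nu$, with constants
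$a=\nu_{x_2}$ and $b=\nu_{\vp_2}$. Since $Dk_{22}-(\vp_1+2p)\theta$ has order
zero,
\[
D_T\nu_p=2\theta-ak_{22},\qquad D_T\nu_{\vp_1}=\theta-ak_{21}-bk_{11}.
\]
By Lemma \ref{rule}(a), $a_1=\nu_{pp}$ and $a_2=\nu_{p\vp_1}$ are constants, the
function $a_1H+2a_2AB$ is independent of $A$ and $B$, and
\[
a_1=4+2a,\qquad a_2=2+a,\qquad (a_2-2+a)H_E=0,\qquad (a_2-a)H_A\in\RR B .
\]
If $a_2=0$, then $H_E=0$ and $H_A=cB$. In that case $H-cAB$ has weight zero and
depends only on $B,C$, so it is constant, contrary to $H_C\ne0$. Hence
$a_1=2a_2\ne0$, and $H$ is in (I).

\subsection{Alternative (ii) in Cases 2 and 3}

By Lemma \ref{diag}(c), $H$ has the form (\ref{two}), and we take $j>0$. With
$\hat c=jc/2$ we have $l=-jp+\hat c\vp_1+\kappa$ for a constant $\kappa$. The
operator $\tD=D+l$ commutes with $\nabla_1$.

Write $Dk_{22}=D_T\nu$, with $\nu_{x_2}=a\ell^{-1}$ and $\nu_{\vp_2}=b$. The
$\vp_1$-derivative and (\ref{F0}) give
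\[
\theta-a\ell^{-1}k_{21}-bk_{11}=-a'\ell^{-1}\Phi+2b'(F-G)-Rg_y .
\]
In Case 2 the term $Ae^{(1-j)y}$ gives $a'=-a$, so the terms with $\ell^{-1}$
combine into a multiple of $e^{-(j+1)y}H_+$. In both cases the coefficients of
$e^{\pm y}$ then show that $H_C=sB+\ve R$ and $H_E=s'A+\ve'R$. As $H_E$ has
weight $j+1$, it vanishes. If $\ve\ne0$, weight $j$ shows that $H_j\in\RR B$, so
$H_C=0$. Therefore
\[
H=cAB+c_0+sBC+B^jf(AB),\qquad s=0\ \text{ unless }j=2 .
\]
For such $H$ one computes
\begin{equation}\label{tDH}
\begin{aligned}
\tD(e^{-y}H_+)&=-2(\hat c-s)pG+\big((\hat c-1)\vp_1+\kappa\big)e^{-y}H_+
+e^{-2y}H_{++}+H_{+-},\\
\tD(e^{y}H_-)&=2\hat c\,pF+\big((\hat c+1)\vp_1+\kappa\big)e^yH_-
+H_{+-}+e^{2y}H_{--}.
\end{aligned}
\end{equation}

We claim that (\ref{S}) holds up to the mirror. In the relation
$\tD k_{21}\in\cJ$, remove $x_2$ from the local function by subtracting a
constant multiple $a\tD p$. This gives
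\begin{equation}\label{lev1}
(a+1)\tD(e^{-y}H_+)+(a-1)\tD(e^yH_-)\in\nabla_1r+\cN,
\end{equation}
with $r_{x_2}=0$ and $r_{\vp_2}\in\RR\,\ell$. The $p$-derivative is
$D_Tr_p=2(a-1)\hat cF-2(a+1)(\hat c-s)G$. Since $G\notin D_T\cL$,
\[
b:=(a-1)\hat c=(a+1)(\hat c-s),\qquad r_p=b\vp_1+\text{const}.
\]
By (\ref{F1}), the $\vp_1$-derivative of (\ref{lev1}) is the relation in Lemma
\ref{split}(a), with
\[
a_+=(a+1)(2\hat c-s-1),\qquad a_-=(a-1)(2\hat c+1).
\]
This proves the claim unless $a_+=a_-=0$. In that event $(a,\hat c,s)$ is
$(1,1,1)$ or $(-\frac12,-\frac12,-2)$. So $j=2$ and $c=\hat c\ne-2$, which places
us in Case 3. Then $r=(b\vp_1+a')p+g_1(y)\vp_1+g(y)$, and (\ref{lev1}) is a
polynomial identity in $p,\vp_1$. Its even-weight part at $p=\vp_1=0$ is
\[
hg-Rg_y=2aH_{+-}+(a+1)e^{-2y}H_{++}+(a-1)e^{2y}H_{--}.
\]
By (\ref{expo}), $H_{+-}\in\RR h$. But $h$ contains $2sBC$, while $H_{+-}$ is
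free of $C$. So $H_{+-}=-\partial_BH_+=0$. As $H_+$ vanishes at $B=0$, we get
$H_+=0$, and the claim is proved.

If $s=0$, the claim makes $H$ exceptional, which has been excluded. So $s\ne0$
and $j=2$. The functions $H_\pm$ have odd weights and $h,R$ have even weights, so
$\sigma=0$. Since $H_-$ contains $-sC$, it is $H_+$ that vanishes. Thus
\begin{equation}\label{bfam}
H=c(A+C)B+aB^2+c_0,\qquad c\ne0,
\end{equation}
with a new constant $a$.

\subsection{The remaining constants}

It remains to treat (\ref{bfam}), which includes (\ref{pre5}). The value $c=-1$
is (IV), so let $c\ne-1$. Then $\omega_2=-4(1+c)pG$. In both alternatives
$\tD(pG)\in\cJ$, where $\tD=D-2p+c\vp_1+\kappa$. For (\ref{pre5}) this holds
because $\cN=0$ and $\tD$ commutes with $\nabla_1$.

Write $\equiv$ for equality modulo $\nabla_1\cL$. Put $\Psi=\nabla_1p=-e^yH_-$
and $\eta=(c+1)\vp_1+\kappa$. Then $\rho\Psi\equiv-pD_T\rho$ for $\rho\in\cL$,
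and (\ref{tDH}) gives
\[
0\equiv\tD\Psi=\eta\Psi-2cpF-2ae^{2y}.
\]
It follows that $2cpG\equiv(2c+1)\vp_1\Psi-2ae^{2y}$. Applying $\tD$, we obtain
\[
2c\,\tD(pG)\equiv-(2c+1)p\big(D_T(\vp_2+\eta\vp_1)+2c\vp_1F\big)
-2a\big(3(c+1)\vp_1+\kappa\big)e^{2y}.
\]
The right side has order one. So it lies in $\nabla_1r+\cN$, with $r$ of order
at most two and $\kappa'=r_{x_2}$ constant.

Take the $p$-derivative. We have $k_{22}=-2cG$ and $\vp_1F=DF-1$. Both $Dh$ and
$DF=D_T(\frac12\vp_2-\frac14S)$ lie in $D_T\cL$. Hence
\[
2c+1+\kappa'G\in D_T\cL .
\]
The even-weight part of (\ref{F0}) gives $2c+1=-Rg_y$. Since $R$ contains $BC$,
this forces $c=-\frac12$, and we are in Case 3.

The $\vp_1$-derivative is now $\nabla_1r_{\vp_1}+\kappa'k_{21}=-3ae^{2y}$. By
(\ref{F1}), its even-weight part is $hg-Rg_y=-3ae^{2y}$ for some $g(y)$. The
monomial $AB$ gives $g_y=0$, and $BC$ then gives $g=0$. Hence $a=0$, and $H$ is
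in (V). This completes the proof of Theorem \ref{main}.

\section{Discussion}

Family (I) shows why the Xia--Qiao system is integrable even though its Lax pair
detects only one field. In the variables $\vp,\psi$, the triangular system splits
into two independent equations. For $f(s)=\pm s$, the second is another copy of
the negative modified KdV flow, with time $\pm T$. Local symmetries of these two
systems are also implicit in \cite{XQZ}: one can apply the constant-coefficient
Hamiltonian operator given there to the gradients of the local conserved
functionals.

The same family bears on the suggestion in \cite{HHNW} that integrable systems
of Camassa--Holm type are at most cubic. With local symmetries of unbounded order
as the only criterion, (I) allows any degree. However, for (I) we have
\[
Dk_{22}=D_T\big(\tfrac12\psi_1^2\big)-2f''(CE)\big(C^2e^{2y}-E^2e^{-2y}\big),
\]
and the weights $\pm2$ do not occur in (\ref{F0}). So if $f''\ne0$, condition
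(\ref{can}) fails. Every symmetry of large order is then degenerate, in the sense
that $\lambda_2=0$ in the proof of Proposition \ref{alt}. All other functions $H$
in Theorem \ref{main} have degree at most two. Within the class considered here,
the cubic bound therefore holds once such degenerate hierarchies are set aside.

Our result concerns autonomous symmetries that are local in $m,n$. It does not
address nonlocal symmetries, functions $H$ that involve higher derivatives of
$u,v$, or the dynamics of peakons.

\begin{thebibliography}{99}

\bibitem{AM} S.C. Anco and F. Mobasheramini, Integrable $U(1)$-invariant peakon
equations from the NLS hierarchy, Physica D 355 (2017) 1--23; arXiv:1701.00522.

\bibitem{CH} R. Camassa and D.D. Holm, An integrable shallow water equation with
peaked solitons, Phys. Rev. Lett. 71 (1993) 1661--1664.

\bibitem{GD} I.M. Gelfand and L.A. Dickey, Asymptotic behaviour of the resolvent
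of Sturm--Liouville equations and the algebra of the Korteweg--de Vries
equations, Russian Math. Surveys 30:5 (1975) 77--113.

\bibitem{HHNW} M. Hay, A.N.W. Hone, V.S. Novikov and J.P. Wang, Remarks on
certain two-component systems with peakon solutions, arXiv:1805.03323.

\bibitem{HS} R. Hirota and J. Satsuma, Soliton solutions of a coupled
Korteweg--de Vries equation, Phys. Lett. A 85 (1981) 407--408.

\bibitem{HNS} A.N.W. Hone, V.S. Novikov and J. Szmigielski, Vector peakon
equations and isospectral flows in Clifford algebras, arXiv:2606.17238.

\bibitem{HNW} A.N.W. Hone, V. Novikov and J.P. Wang, Two-component
generalizations of the Camassa--Holm equation, Nonlinearity 30 (2017) 622--658;
arXiv:1602.03431.

\bibitem{MN} A.V. Mikhailov and V.S. Novikov, Perturbative symmetry approach,
J. Phys. A 35 (2002) 4775--4790.

\bibitem{MSS} A.V. Mikhailov, A.B. Shabat and V.V. Sokolov, The symmetry approach
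to classification of integrable equations, in \emph{What is Integrability?}
(V.E. Zakharov, ed.), Springer, 1991, 115--184.

\bibitem{Nov} V. Novikov, Generalizations of the Camassa--Holm equation,
J. Phys. A 42 (2009) 342002.

\bibitem{SQQ} J. Song, C. Qu and Z. Qiao, A new integrable two-component system
with cubic nonlinearity, J. Math. Phys. 52 (2011) 013503.

\bibitem{XQ} B. Xia and Z. Qiao, A new two-component integrable system with
peakon solutions, Proc. R. Soc. A 471 (2015) 20140750; arXiv:1211.5727.

\bibitem{XQZ} B. Xia, Z. Qiao and R. Zhou, A synthetical two-component model with
peakon solutions, Stud. Appl. Math. 135 (2015) 248--276; arXiv:1301.3216.

\bibitem{ZS} A.V. Zhiber and A.B. Shabat, Klein--Gordon equations with a
nontrivial group, Soviet Phys. Dokl. 24 (1979) 607--609.

\end{thebibliography}

\end{document}
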